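\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Laurent approach to conformal perturbation theory]{A multivariate Laurent approach to conformal perturbation theory at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


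\begin{abstract}
We use meromorphic germs with linear poles to renormalise perturbation theory where there are no Feynman graphs. The input is a scale invariant Euclidean field theory with a convergent operator product expansion, in any dimension, together with an arbitrary local field. We show that the regularised perturbation integrals have linear poles, so that multivariate minimal subtraction renormalises them. A gluing formula across annuli then separates off all dependence on the cutoffs. What remains is a new operator product expansion, which is convergent and associative at every order in the couplings. Up to isomorphism and a formal change of the couplings it does not depend on the scheme. Rescaling acts on it through a beta function, and the relevant and marginal couplings are closed under this action.
\end{abstract}

\subjclass[2020]{81T15, 81T17, 81T40, 32A20}
\keywords{meromorphic germs, minimal subtraction, operator product expansion, conformal perturbation theory, renormalisation group}

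\maketitle
\tableofcontents

\section{Introduction}
This paper carries renormalised perturbation theory over from free fields to general scale invariant field theories.

Around a free field, the perturbation series is a sum over graphs. If each edge is given its own regulator, as proposed by Speer~\cite{Sp}, the amplitudes become meromorphic germs with linear poles. The Laurent theory of Guo, Paycha and Zhang~\cite{GPZ} splits the space of such germs into a polar and a holomorphic part,
\begin{equation}\label{eq:split}
\calm=\calm_-\oplus\calm_+ ,
\end{equation}
and evaluating the holomorphic part at zero renormalises the amplitudes in a way that respects locality~\cite{DZ}. In contrast to the Birkhoff factorisation of Connes and Kreimer~\cite{CK}, this subtraction never consults the graph.

It can therefore be tried on an interacting fixed point, which comes with no graphs. Such a theory is described by its operator product expansion (OPE)
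$$\phi_1(x_1)\cdots\phi_n(x_n)=\sum_{\psi}C^{\psi}_{\phi_1\cdots\phi_n}(x_1,\dots,x_n)\,\psi(0),$$
and it is perturbed by inserting $\exp\int V(y)\,dy$ for a local field $V$. The problem, which goes back to Wilson~\cite{Wi}, is to
\begin{enumerate}
\item renormalise the resulting integrals at every order;
\item remove the cutoffs and show that the outcome again has a convergent and associative OPE;
\item determine how the outcome depends on the scheme and on the scale.
\end{enumerate}

These questions have been approached from several sides.
\begin{itemize}
\item In conformal perturbation theory, Zamolodchikov~\cite{Za} proposed that the OPE coefficients have infrared finite expansions in the couplings. Guida and Magnoli~\cite{GM} derived formulae at all orders from hypotheses on the perturbed theory.
\item For perturbations of the free scalar field, convergence of the OPE was proved by Hollands and Kopper~\cite{HK} and associativity by Holland and Hollands~\cite{HH}. Both proofs rely on the Gaussian starting point.
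\item For a general theory, Hollands~\cite{Ho1} described the obstructions to deforming an OPE by a Hochschild complex; see~\cite{MC} for a Maurer--Cartan formulation. In~\cite{Ho2} he put forward a flow equation for the coefficients.
\item Kontsevich has announced that a theory given by its OPE can be formally deformed by any local field. His approach is sketched in~\cite{So}.
\end{itemize}
We know of no published proof of (b) for a general starting point. We answer the three questions under the axioms of Definitions~\ref{de:opa} and~\ref{de:si}.

\begin{mainthm}
Let $(H,m)$ be a scale invariant operator product algebra on $\R^d$ with dilatation operator $D$. Let $V=V(g)$ be a formal power series in finitely many couplings $g$, with coefficients in the space $H$ of local fields and with $V(0)=0$.
\begin{enumerate}
\item The analytically regularised perturbation integrals are meromorphic germs with linear poles, and minimal subtraction along~\eqref{eq:split} is a renormalisation in the sense of Definition~\ref{de:ren}.
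\item The renormalised products with a cut off interaction factorise into an operator depending on the outer cutoff, operators depending on the inner cutoffs, and a product $m^V$ independent of all cutoffs. This $m^V$ is an operator product algebra over $\C[[g]]$, unique up to isomorphism. In particular its OPE is convergent and associative at each order in $g$.
\item Another renormalisation gives an isomorphic algebra after a formal change of $V$. Rescaling $m^V$ moves $V$ along a formal vector field $\beta(V)=(d-D)V+O(V^2)$, which is tangent to the space of fields of dimension at most $d$.
\end{enumerate}
\end{mainthm}

No Lagrangian, stress tensor or positivity is assumed, and $V$ may be irrelevant. The theorem concerns formal series in $g$. It does not assert that they converge, and the domain on which the OPE is shown to converge shrinks with the order.

We now describe the proof along with the plan of the paper.

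Section~\ref{sec:opa} gives the axioms. It also contains an integration lemma (Lemma~\ref{lem:prim}) which avoids the small denominators caused by nearly resonant scaling dimensions. These denominators would otherwise endanger the convergence of the perturbed OPE.

Section~\ref{sec:ren} proves part (a). The OPE takes over the role of Wick's theorem, and each new pole comes from the resolvent of $D$ (Theorem~\ref{thm:mero}). The multiplicativity of the projection onto $\calm_+$ then yields locality (Theorem~\ref{thm:ms}), as it does for graphs in~\cite{Sp,DZ}. Our notion of renormalisation is modelled on that of Epstein and Glaser~\cite{EG}, in the Euclidean form of~\cite{NST}.

Section~\ref{sec:pert} proves part (b) and is the heart of the paper. In Lorentzian signature the cutoff on the interaction is removed by means of causality~\cite{BF}, which is not available here. Instead we use that $k$ interaction points cannot occupy $k+1$ disjoint annuli, and that across an empty annulus the unperturbed OPE applies. This leads to an exact gluing formula (Proposition~\ref{pp:glue}), from which both the factorisation and the associativity follow (Theorem~\ref{thm:fact}).

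Section~\ref{sec:rg} proves part (c), in Theorems~\ref{thm:scheme} and~\ref{thm:rg}. The comparison of schemes follows the pattern of~\cite{PS,BDF}.

Throughout, $d\geq1$ is fixed. The letters $C,K,L,p$ denote large constants whose values may increase from one occurrence to the next.

\section{Operator product algebras}
\label{sec:opa}
We first say what we mean by a theory with a convergent OPE. We then introduce the operators that will carry the dependence on a cutoff.

\subsection{The axioms}
Let $H=\bigoplus_{j\geq0}H_j$ be a direct sum of finite dimensional normed complex vector spaces. Its elements are the {\bf local fields}. Put $\widehat H=\prod_jH_j$, and for $r>0$ let $E_r\subset\widehat H$ be the Banach space with norm
$$\|\phi\|_r=\sum_jr^{-j}\|\phi_j\|.$$
Then $H$ is dense in $E_r$, and $E_s\subset E_r$ for $s\leq r$. One thinks of $E_r$ as the space of states created in a ball of radius about $r$.

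Let $x=(x_1,\dots,x_n)$ be distinct points of $\R^d$. Radii $s_1,\dots,s_n,r$ are {\bf $K$-admissible} for $x$ if
$$Ks_i\leq|x_i-x_j|\quad(j\neq i),\qquad Ks_i\leq r,\qquad K|x_i|\leq r.$$
We then write $\omega=r+r^{-1}+\sum_is_i^{-1}$.

\begin{defn}\label{de:opa}
An {\bf operator product algebra} is a family of multilinear maps $m_n(x):H^n\to\widehat H$, for $n\geq0$ and distinct $x_1,\dots,x_n$, with the following properties.
\begin{itemize}
\item[(A1)] The maps are invariant under simultaneous permutations of points and fields, their matrix elements are continuous in $x$, and $m_1(0)=\id$.
\item[(A2)] For each $n$ there are $C,K,p$ such that, for $K$-admissible radii, $m_n(x)$ extends to a map $E_{s_1}\times\dots\times E_{s_n}\to E_r$ of norm at most $C\omega^p$.
\item[(A3)] For each $n,n'$ there is $L$ such that
$$m_{n+1}(x,c)\circ m_{n'}(x')=m_{n+n'}(x,x'+c)$$
whenever $L|x'_j|\leq|x_i-c|$ for all $i,j$. The composition is in the input at $c$.
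\end{itemize}
\end{defn}

By (A2), the composition in (A3) makes sense for large $L$, and as a sum over the intermediate spaces $H_j$ it converges geometrically. So (A3) says that the OPE converges and is associative. The axioms are a weak form of Segal's sewing axioms~\cite{Se} for a ball with holes, in which only small and well separated holes occur. After $K$ is increased, $m_n(x)$ is continuous in operator norm, because it is then a locally uniform limit of its finite truncations.

\begin{defn}\label{de:si}
An operator product algebra is {\bf scale invariant} if there are operators $D,P_1,\dots,P_d$ on $H$ such that
\begin{enumerate}
\item $D$ acts diagonalisably on each $H_j$ with eigenvalues in $[j,j+1)$, called {\bf dimensions}, and the norm of any function $\varphi(D)$ on $H_j$ is the maximum of $|\varphi|$ on these eigenvalues;
\item $m_n(\lambda x)\circ(\lambda^D)^{\otimes n}=\lambda^Dm_n(x)$ for $\lambda>0$;
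\item the $P_\mu$ commute, raise dimensions by one, and $m_1(y)=e^{y\cdot P}$.
\end{enumerate}
\end{defn}

The condition on norms holds if $D$ is self-adjoint, and also for a weighted $\ell^1$ norm in an eigenbasis. It implies that $\lambda^D:E_r\to E_{\lambda r}$ has norm at most $\max(1,\lambda)$. It also implies that $(D+\zeta)^{-1}$ is a meromorphic function of $\zeta$ with values in the bounded operators on $E_r$, with simple real poles.

\begin{exam}
Take the generalised free field $\varphi$ with propagator $|x|^{-2\delta}$, $\delta>0$. Here $H$ is the polynomial ring in the $\partial^\alpha\varphi/\alpha!$, which have dimension $\delta+|\alpha|$. The products are given by Wick's rule followed by Taylor expansion at $0$. Use the $\ell^1$ norm in which a monomial with $q$ factors has norm $\sqrt{q!}$.

To check (A2), we may replace the weights $r^{-j}$ by $r^{-D}$, at the cost of a power of $\omega$. Take monomials with $q_i$ factors and dimensions $\Delta_i$, and put $q=\sum q_i$. By Cauchy's estimates, a term with $l$ contractions has norm at most $\sqrt{(q-2l)!}\,\prod_i(C/Ks_i)^{\Delta_i}$. Counting contractions gives
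$$\sum_l\frac{q!\,\sqrt{(q-2l)!}}{2^l\,l!\,(q-2l)!}\leq2^q\sqrt{q!}\leq(2\sqrt n)^q\prod_i\sqrt{q_i!}\,.$$
Since $q_i\leq\Delta_i/\delta$, (A2) holds for large $K$. Axiom (A3) follows from Wick's rule and the convergence of the Taylor series of the propagator.
\end{exam}

An {\bf operator product algebra over $\C[[g]]$} is a family of formal series $m_n(x)$ satisfying (A1)--(A3) through every order in $g$, with constants that may depend on the order. The order is the total degree in the couplings.

\subsection{Tempered families}
For a linear map $U:H\to\widehat H$, let $U_{jl}:H_l\to H_j$ denote its blocks.

\begin{defn}
A family $U(\rho)$, $\rho>0$, is {\bf tempered} if
\begin{equation}\label{eq:temp}
\|U_{jl}(\rho)\|\leq C\,K^{j+l}\rho^{\,j-l}(\rho+\rho^{-1})^p
\end{equation}
for some $C,K,p$. A formal series is tempered if each of its coefficients is.
\end{defn}

Equivalently, for some larger $K$, the map $U(\rho):E_{\rho/K}\to E_{K\rho}$ has norm at most $C(\rho+\rho^{-1})^p$.

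A tempered family that is independent of $\rho$ has $U_{jl}=0$ for $|j-l|>p$. Such operators form an algebra of endomorphisms of $H$. A series $U=\id+O(g)$ with coefficients in this algebra is a {\bf field redefinition}. Two operator product algebras over $\C[[g]]$ are {\bf isomorphic} if a field redefinition intertwines them.

\begin{lemma}\label{lem:prim}
Suppose that the increments $U(\rho')-U(\rho)$ satisfy the bound~\eqref{eq:temp} uniformly for $\rho/2\leq\rho'\leq2\rho$. Then $U(\rho)-U^0$ is tempered for some linear map $U^0:H\to\widehat H$.
\end{lemma}

\begin{proof}
We may take $p$ to be an integer. If $j-l>p$, halving $\rho$ divides the right hand side of~\eqref{eq:temp} by at least $2$. Hence $U^0_{jl}=\lim_{\rho\to0}U_{jl}(\rho)$ exists, and $U_{jl}(\rho)-U^0_{jl}$ satisfies~\eqref{eq:temp} with $2C$ in place of $C$. If $j-l<-p$, the same holds for the limit as $\rho\to\infty$.

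If $|j-l|\leq p$, put $U^0_{jl}=U_{jl}(1)$. The difference is then a sum of $O(1+|\log\rho|)$ increments, each of norm at most $CK^{j+l}(\rho+\rho^{-1})^{2p}$. As $\rho^{j-l}(\rho+\rho^{-1})^p\geq1$, this gives~\eqref{eq:temp} with exponent $3p+1$.
\end{proof}

\section{Renormalised products from Laurent expansions}
\label{sec:ren}
In this section we define renormalisations, and we construct one for every scale invariant algebra. The construction has two steps: a meromorphic continuation in Section~\ref{ss:mero}, and a subtraction in Section~\ref{ss:ms}.

\subsection{Renormalisations}
A {\bf source} is an element of $\cald=C_c^\infty(\R^d)\otimes H$. We consider a list of sources $f=(f_1,\dots,f_k)$ together with distinct {\bf marked points} $x_1,\dots,x_n$ outside $\supp f=\bigcup_a\supp f_a$. Radii are $K$-admissible for $(f;x)$ if they are so for $x$, if $Ks_i\leq\dist(x_i,\supp f)$, and if $K|y|\leq r$ on $\supp f$.

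\begin{defn}\label{de:ren}
A {\bf renormalisation} assigns to each $(f;x)$ a multilinear map $T(f;x):H^n\to\widehat H$. It is multilinear and symmetric in the sources, invariant under simultaneous permutations of marked points and fields, and satisfies:
\begin{itemize}
\item[(T1)] $T(\emptyset;x)=m_n(x)$ and $T(f_1;\emptyset)=\int m_1(y)f_1(y)\,dy$.
\item[(T2)] For $K$-admissible radii, $T(f;x):\prod_iE_{s_i}\to E_r$ has norm at most $C\omega^p\prod_a\|f_a\|_{C^p}$.
\item[(T3)] If $(f';x')$ lies within distance $\rho$ of $0$, and $(f;x)$ lies at distance at least $L\rho$ from $c$, then
$$T(f;x,c)\circ T(f';x')=T\big(f,f'(\cdot-c);\,x,x'+c\big).$$
\end{itemize}
The constants may depend on the numbers of sources and of marked points, and on a finite dimensional subspace of $H$ containing the values of the sources.
\end{defn}

We need two elementary devices. Call a function on $(\R^d)^k$ {\bf clustered at scale $\e$} if there are a partition of $[k]=\{1,\dots,k\}$ into sets $I_1,\dots,I_l$ and points $c_1,\dots,c_l$, at mutual distances at least $L\e$, such that $|y_a-c_j|\leq\e$ for $a\in I_j$ on its support.

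\begin{lemma}\label{lem:cluster}
Given $k$ and $L\geq1$, there is $\kappa>0$ with the following property. For every $\eta>0$, a function supported in a product of $k$ balls of radius $\kappa\eta$ is clustered at some scale $\e\in[\kappa\eta,\eta]$. The centre of any ball in a cluster can serve as $c_j$.
\end{lemma}

\begin{proof}
Put $\e_i=(2L)^{-i}\eta$ for $0\leq i\leq\binom k2$. The intervals $(\e_i/2,L\e_i]$ are disjoint, so one of them contains no distance between two centres. For this $i$, being at distance at most $\e_i/2$ is an equivalence relation on the centres. Its classes form the partition, and $\kappa=\frac12(2L)^{-\binom k2}$ will do.
\end{proof}

So a partition of unity of mesh comparable to $\eta$ writes a test function supported within radius $r$ as a sum of clustered ones. Their number and their $C^p$ norms grow at most like a power of $1+r+\eta^{-1}$. By (T3), the values of a renormalisation on at most $k$ sources are therefore determined by its values on at most $k$ sources and no marked points. Likewise, for sources with disjoint supports, $T$ is the ordinary integral of $m$.

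The second device is Fourier expansion. A function supported in a product of balls of radius $\e$ is a rapidly convergent sum of product functions supported in the doubled balls. Hence a multilinear estimate such as (T2) without marked points extends to all test functions, with larger $C,K,p$. In the same way, tensor products of Banach space valued distributions obeying such estimates are well defined and obey them too.

\subsection{Meromorphic continuation}
\label{ss:mero}
For the rest of the section, $(H,m)$ is scale invariant. Introduce variables $z=(z_{ab})_{1\leq a<b\leq k}$, and put
$$w_z(y)=\prod_{a<b}|y_a-y_b|^{z_{ab}},\qquad z_I=\sum_{a<b\text{ in }I}z_{ab}\quad(I\subset[k],\ |I|\geq2).$$
Fix fields $V_1,\dots,V_k$ of dimensions $\Delta_1,\dots,\Delta_k$. For a test function $F$ on $(\R^d)^k$ whose support avoids the marked points in each variable, let
\begin{equation}\label{eq:reg}
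T_z(F;x)=\int F(y)\,w_z(y)\,m_{k+n}(y,x)(V_1,\dots,V_k,\,\cdot\,)\,dy.
\end{equation}
By (A2), the operator norm of the last factor is bounded by a negative power of $\min|y_a-y_b|$. So the integral converges when all $\operatorname{Re}z_{ab}$ are large.

\begin{theorem}\label{thm:mero}
Let $\Omega$ be a large polydisc centred at $0$. There is a product $Q$ of distinct factors $z_I+\gamma$, with $\gamma\in\R$, such that $Q(z)T_z(F;x)$ extends holomorphically to $\Omega$. For $K$-admissible radii its norm is at most $C\omega^p\|F\|_{C^p}$ on $\Omega$.

The factors indexed by $I$ are not needed for holomorphy if $\supp F$ contains no point at which all $y_a$, $a\in I$, coincide.
\end{theorem}

\begin{proof}
Suppose that $F$ is clustered, with $L$ large and with the marked points far from the clusters. Write $w_z=w_z'\prod_jw_z^{I_j}$, where $w_z'$ collects the factors joining different clusters. On the support of $F$, the function $w_z'$ is smooth and entire in $z$. By (A3), in the domain of convergence,
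\begin{equation}\label{eq:cluster}
T_z(F;x)=m_{l+n}(c,x)\Big(\big(T_z^{I_1}\otimes\dots\otimes T_z^{I_l}\big)(w_z'F),\,\cdot\,\Big).
\end{equation}
Here $T_z^{I_j}$ is the distribution~\eqref{eq:reg} without marked points, for the fields of $I_j$ and in the variables $y_a-c_j$.

We first treat the distribution with $y_1$ pinned at the origin,
$$t_z(G)=\int_{\R^{d(k-1)}}G(u)\,w_z(0,u)\,m_k(0,u)(V_1,\dots,V_k)\,du.$$
We claim that $Qt_z(G)$ is holomorphic on $\Omega$ for some $Q$ as in the statement, and that
\begin{equation}\label{eq:pinned}
\|Q(z)t_z(G)\|_{K\rho}\leq C(\rho+\rho^{-1})^p\|G\|_{C^p}\quad\text{if }\supp G\subset\{|u|\leq\rho\}.
\end{equation}
The claim implies the theorem without marked points, because
\begin{equation}\label{eq:unpin}
T_z(F;\emptyset)=\int e^{y\cdot P}\,t_z\big(F(y,y+\cdot)\big)\,dy.
\end{equation}

We prove the claim by induction on $k$, the case $k=1$ being trivial. Let first $G$ be supported in $1\leq|u|\leq2$. Apply Lemma~\ref{lem:cluster} with a fixed small $\eta$, centring the cluster of $y_1$ at $0$. Every piece has at least two clusters. So the claim for such $G$ follows from the induction hypothesis and~\eqref{eq:cluster}, with the cluster of $y_1$ pinned. Only proper subsets $I$ occur in the denominators. No factor is repeated, since the clusters are disjoint.

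Next, scale invariance gives
\begin{equation}\label{eq:scale}
t_z\big(G(\cdot/\lambda)\big)=\lambda^{D+\zeta}\,t_z(G),\qquad\zeta=z_{[k]}+d(k-1)-\sum_a\Delta_a .
\end{equation}
It is thus enough to prove~\eqref{eq:pinned} for $\rho=1$. Choose a smooth radial $\psi$ supported in $1\leq|u|\leq2$ with $\int_0^\infty\psi(u/\lambda)\,d\lambda/\lambda=1$ for $u\neq0$. Then $G(u)=\int_0^1\psi(u/\lambda)G(u)\,d\lambda/\lambda$ for $u\neq0$. Write
$$G(\lambda u)=\sum_{|\alpha|<q}\frac{\partial^\alpha G(0)}{\alpha!}\lambda^{|\alpha|}u^\alpha+\lambda^qG_\lambda(u).$$
Using~\eqref{eq:scale} we obtain, in the domain of convergence,
\begin{equation}\label{eq:resolvent}
t_z(G)=\sum_{|\alpha|<q}\frac{\partial^\alpha G(0)}{\alpha!}\,(D+\zeta+|\alpha|)^{-1}t_z(\psi u^\alpha)+\int_0^1\lambda^{D+\zeta+q}\,t_z(\psi G_\lambda)\,\frac{d\lambda}{\lambda}.
\end{equation}
Take $q$ with $\operatorname{Re}\zeta+q\geq1$ on $\Omega$. For $\lambda\leq1$, the operator $\lambda^D$ is a contraction of each $E_r$, and $\|\psi G_\lambda\|_{C^p}\leq C\|G\|_{C^{p+q}}$. Hence the right hand side continues to $\Omega$ with the required bound. The only new poles are the simple poles of the resolvents, which lie on hyperplanes $z_{[k]}+\gamma=0$. This proves the claim.

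If there are marked points, apply Lemma~\ref{lem:cluster} with $\eta=\min_is_i$. For large $K$, Eq.~\eqref{eq:cluster}, the case already treated and (A2) bound each piece by a power of $\omega$. The number of pieces is also bounded by a power of $\omega$.

For the last assertion, take $\eta$ so small that no cluster of a nonzero piece contains $I$, and use~\eqref{eq:cluster} again.
\end{proof}

By multilinearity, $T_z(f;x)$ is now defined for any list of sources. Its product with $\prod_Iz_I$ is holomorphic near $z=0$, so it is a germ with linear poles.

\subsection{Minimal subtraction}
\label{ss:ms}
We recall what we need from~\cite[Sections~2 and~4]{GPZ}, extended to complex coefficients by linearity. Give the space of linear forms in $z$ the standard inner product. A {\bf polar germ} is a fraction $h(\ell_1,\dots,\ell_i)/(L_1^{s_1}\cdots L_j^{s_j})$ with $j\geq1$, where $h$ is holomorphic, the $s_\nu$ are positive integers, and the $L_\nu$ are independent real linear forms orthogonal to all $\ell_\mu$. The space $\calm$ of germs with linear poles is the direct sum~\eqref{eq:split} of the span $\calm_-$ of the polar germs and the space $\calm_+$ of holomorphic germs. The projection $\pi_+$ onto $\calm_+$ is multiplicative on pairs of germs that depend on mutually orthogonal linear forms.

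Put $\ev(\varphi)=(\pi_+\varphi)(0)$. This functional extends evaluation at $0$. It is unaffected by permuting the variables or by adding unused ones, and it is multiplicative on germs in disjoint sets of variables.

The decomposition in~\cite{GPZ} is obtained by partial fractions and Taylor division, which act on each homogeneous component separately. So for a fixed product $Q_0$ of linear forms, $\ev(h/Q_0)$ is a finite linear combination of Taylor coefficients of $h$. It follows that $\ev$ applies to germs with values in a Banach space, and that it is multiplicative for bounded bilinear maps.

\begin{theorem}\label{thm:ms}
The formula $T(f;x)=\ev\big(T_z(f;x)\big)$ defines a renormalisation.
\end{theorem}

\begin{proof}
The symmetries and (T1) are clear. Property (T2) follows from Theorem~\ref{thm:mero} and Cauchy's estimates.

In the situation of (T3), split the variables as $z=(z^{\rm out},z^{\rm in},z^{\rm mix})$, according to whether a pair of sources lies in $f$, in $f'$, or meets both. The two groups have disjoint supports. By the last assertion of Theorem~\ref{thm:mero}, the denominator of the germ $T_z(f,f'(\cdot-c);x,x'+c)$ does not involve $z^{\rm mix}$. Expand its numerator in a Taylor series. By multiplicativity, $\ev$ kills each term containing a variable of $z^{\rm mix}$, so we may set $z^{\rm mix}=0$.

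The germ then equals $T_{z^{\rm out}}(f;x,c)\circ T_{z^{\rm in}}(f';x')$. Indeed, this holds by (A3) where the integrals converge, and hence everywhere. A second use of multiplicativity gives (T3).
\end{proof}

\section{The perturbed operator product expansion}
\label{sec:pert}
We now fix an operator product algebra, a renormalisation $T$ of it, and a series $V\in H[[g]]$ without constant term. Scale invariance is not used in this section. We first prove the gluing formula and then derive the perturbed algebra from it.

We write $\rho\ll\sigma$ if $\sigma/\rho$ exceeds a sufficiently large constant. The constant may depend on $V$, on the order in $g$ and on the number of marked points, but not on their positions.

\subsection{A gluing formula}
For $f\in\cald[[g]]$ without constant term, put
$$T(e^f;x)=\sum_{k\geq0}\frac1{k!}\,T(\underbrace{f,\dots,f}_k;x).$$
Fix a smooth radial function $\chi$, equal to $1$ for $|y|\leq\frac12$ and to $0$ for $|y|\geq1$, and let $\chi_\rho=\chi(\cdot/\rho)$. Cutoffs $\eta=(\eta_1,\dots,\eta_n)$ and $R$ are {\bf separated} for $x$ if
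$$\eta_i\ll|x_i-x_j|\quad(j\neq i),\qquad\eta_i\ll R,\qquad|x_i|\ll R.$$
The {\bf cutoff products} are
\begin{equation}\label{eq:M}
M_n(x;\eta,R)=T(e^f;x),\qquad f=\Big(\chi_R-\sum_i\chi_{\eta_i}(\cdot-x_i)\Big)V.
\end{equation}
Thus the interaction is switched off near the marked points and far away from them. For one point at the origin we write $A(R,\eta)=M_1(0;\eta,R)$.

Fix an order $k\geq1$, and let $\equiv$ denote equality through that order. A {\bf gap system} is a sequence of radii
$$\rho_1\ll\sigma_1\ll\rho_2\ll\sigma_2\ll\dots\ll\rho_{k+1}\ll\sigma_{k+1}.$$
Let $\Psi(\rho)$ be a family of maps into $E_{K\rho}$, and let $\Phi(\sigma)$ be a family of maps with a distinguished input in $E_{\sigma/K}$. Define
\begin{equation}\label{eq:star}
\Phi*\Psi=\sum_{l\geq1}\ \sum_{j_1<\dots<j_l}(-1)^{l+1}\,\Phi(\sigma_{j_l})\circ A(\rho_{j_l},\sigma_{j_{l-1}})\cdots A(\rho_{j_2},\sigma_{j_1})\circ\Psi(\rho_{j_1}).
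\end{equation}
By (T2), all these compositions are bounded through order $k$.

At $g=0$ the operators $A$ are inclusions. If $A$ is replaced by this value, the terms with $j_l>j_1+1$ cancel and the sum becomes $\sum_j\Phi(\sigma_j)\Psi(\rho_j)-\sum_j\Phi(\sigma_{j+1})\Psi(\rho_j)$. Hence, for a family $\Theta$ of order exactly $k$,
\begin{equation}\label{eq:top}
\Theta*\Psi\equiv\Theta(\sigma_1)\ \text{ if }\Psi=\id+O(g),\qquad
\Phi*\Theta\equiv\Theta(\rho_{k+1})\ \text{ if }\Phi=\id+O(g).
\end{equation}

\begin{prop}[{\bf Gluing formula}]\label{pp:glue}
Suppose that $f=V$ on the annulus $\rho_1/2\leq|y-c|\leq\sigma_{k+1}$. Let the points $x$ lie outside this annulus and the points $x'+c$ in the ball it surrounds. Put
$$\Phi(\sigma)=T\big(e^{(1-\chi_\sigma(\cdot-c))f};x,c\big),\qquad\Psi(\rho)=T\big(e^{\chi_\rho f(\cdot+c)};x'\big).$$
Then $T(e^f;x,x'+c)\equiv\Phi*\Psi$.
\end{prop}

\begin{proof}
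Let $h_j=(\chi_{\sigma_j}-\chi_{\rho_j})(\cdot-c)\,V$. Through order $k$, the expression $T(e^{f-\sum t_jh_j};x,x'+c)$ is a polynomial of degree at most $k$ in $t_1,\dots,t_{k+1}$. Its mixed difference in all $k+1$ variables therefore vanishes:
$$\sum_{J\subset[k+1]}(-1)^{|J|}\,T\big(e^{f-\sum_{j\in J}h_j};x,x'+c\big)\equiv0.$$
For each $j\in J$, the source in the term indexed by $J$ vanishes on $\rho_j\leq|y-c|\leq\sigma_j/2$. If $J=\{j_1<\dots<j_l\}$ is nonempty, apply (T3) across each of these empty annuli. The result is the composition indexed by $J$ in~\eqref{eq:star}. The remaining term, with $J$ empty, is $T(e^f;x,x'+c)$.
\end{proof}

\subsection{The factorisation of the cutoff products}
We can now prove the central result.

\begin{theorem}[{\bf Factorisation Theorem}]\label{thm:fact}
There are tempered families $B(R)=\id+O(g)$ and $N(\eta)=\id+O(g)$, and an operator product algebra $m^V=m+O(g)$ over $\C[[g]]$, such that
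\begin{equation}\label{eq:fact}
M_n(x;\eta,R)=B(R)\circ m^V_n(x)\circ\big(N(\eta_1)\otimes\dots\otimes N(\eta_n)\big)
\end{equation}
through each order, for all separated cutoffs. Any other such triple has the form
$$\big(BU^{-1},\ U\circ m^V\circ(U^{-1})^{\otimes n},\ UN\big)$$
for a field redefinition $U$.
\end{theorem}

\begin{proof}
We repeatedly use a cancellation rule. Let $Y$ be a series of bounded multilinear maps with $B\circ Y\circ N^{\otimes n}\equiv0$. Then $Y\equiv0$, since its lowest coefficient vanishes on the dense subspace $H$.

We construct $B$, $N$ and $m^V$ by induction on the order, subject to~\eqref{eq:fact}, (A1) and (A2). Order zero is (T1). Suppose that they are known below order $k$, and for the moment set their terms of order $k$ to zero.

\smallskip
\noindent{\it Step 1: the families $B$ and $N$.}
We have $A(R,\eta)\equiv B(R)N(\eta)+\Theta(R,\eta)$ for $\eta\ll R$, with $\Theta$ of order $k$. Take a gap system with $\eta\ll\rho_1$ and $\sigma_{k+1}\ll R$. The gluing formula gives $A(R,\eta)\equiv A(R,\cdot)*A(\cdot,\eta)$. By~\eqref{eq:top} this reads
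\begin{equation}\label{eq:annulus}
\Theta(R,\eta)\equiv B(R)\,(N*B-\id)\,N(\eta)+\Theta(R,\sigma_1)+\Theta(\rho_{k+1},\eta).
\end{equation}
By cancellation, $N*B-\id$ vanishes below order $k$. So the first term on the right is just $N*B-\id$, which depends on neither $R$ nor $\eta$. Consequently there is $L$ such that
$$\Theta(R,\eta)-\Theta(R,\eta')-\Theta(R',\eta)+\Theta(R',\eta')=0$$
whenever $L\max(\eta,\eta')\leq\min(R,R')$.

It follows that $N_k(\eta)=\Theta(R,\eta)-\Theta(R,1)$ is independent of $R$ for large $R$, and that $B_k(R)=\Theta(R,\eta)-N_k(\eta)$ is independent of $\eta\leq R/L$. For $\eta/2\leq\eta'\leq2\eta$ we have
$$N_k(\eta')-N_k(\eta)=\Theta(2L\eta,\eta')-\Theta(2L\eta,\eta).$$
This increment is tempered, by (T2) and the induction hypothesis. By Lemma~\ref{lem:prim}, we can move a constant from $N_k$ to $B_k$ so that $N_k$ becomes tempered. Then $B_k(R)=\Theta(R,R/L)-N_k(R/L)$ is tempered as well.

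Add $B_k$ to $B$ and $N_k$ to $N$. Now $\Theta=0$, and~\eqref{eq:annulus} with cancellation shows that
\begin{equation}\label{eq:inverse}
A(R,\eta)\equiv B(R)N(\eta),\qquad N*B\equiv\id.
\end{equation}
The second identity holds for every gap system with large enough ratios.

\smallskip
\noindent{\it Step 2: the products.}
With these $B$ and $N$, let $\Theta_n(x;\eta,R)$ be the term of order $k$ in the difference of the two sides of~\eqref{eq:fact}. We show that it does not depend on the cutoffs.

For separated cutoffs there is room for a gap system around $x_i$ with $\eta_i\ll\rho_1$, such that the cutoffs remain separated at the lower orders when $\eta_i$ is raised to $\sigma_{k+1}$. The gluing formula gives $M_n\equiv M_n*A(\cdot,\eta_i)$, where on the right $M_n$ is viewed as a family in its $i$-th cutoff. Substitute $M_n\equiv B\circ m^V_n\circ N^{\otimes n}+\Theta_n$ on both sides. By~\eqref{eq:inverse} the factorised terms agree. By~\eqref{eq:top} what is left is
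$$\Theta_n(x;\dots,\eta_i,\dots,R)=\Theta_n(x;\dots,\sigma_1,\dots,R).$$
The same gap system serves for every smaller $\eta_i$. So $\Theta_n$ is unchanged when $\eta_i$ decreases.

Similarly, a gap system centred at $0$, surrounding all the holes and with $\sigma_{k+1}\ll R$, gives $M_n\equiv A(R,\cdot)*M_n$. This yields $\Theta_n(x;\eta,R)=\Theta_n(x;\eta,\rho_{k+1})$, so $\Theta_n$ is unchanged when $R$ increases. Two separated choices can be compared with a third one having smaller $\eta_i$ and larger $R$. Hence $\Theta_n$ depends only on $x$, and we take it as the term of order $k$ of $m_n^V(x)$. Then~\eqref{eq:fact} holds through order $k$.

\smallskip
\noindent{\it Step 3: the axioms {\rm(A1)} and {\rm(A2)}.}
Let $K_0$ be large enough for (T2) and for the bounds on $B$ and $N$ through order $k$. Given $K$-admissible radii, with $K$ much larger than $K_0$, evaluate $\Theta_n$ at $\eta_i=2K_0s_i$ and $R=r/K_0$. These cutoffs are separated. By (T2), $M_n$ is bounded by a power of $\omega$. So is the factorised term, by the bounds on $B$, on $N$ and on the lower orders of $m^V$. This proves (A2).

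Permutation invariance is clear, and $m^V_1(0)=\id$ by~\eqref{eq:inverse}. For continuity, fix the cutoffs and vary $x$ slightly. The source in~\eqref{eq:M} varies continuously in every $C^p$ norm. By (T3), moving a marked point by a small vector $v$ within its hole composes that input with $m_1(v)$. So $M_n$ is continuous in $x$, and hence so is $\Theta_n$. This completes the induction.

\smallskip
\noindent{\it Step 4: associativity.}
Suppose that $|x'_j|\ll|x_i-c|$ for all $i,j$. Choose a gap system centred at $c$ between the two groups of points. Then choose all inner cutoffs very small and $R$ very large. The gluing formula gives $M_{n+n'}(x,x'+c)\equiv M_{n+1}(x,c)*M_{n'}(x')$. Inserting~\eqref{eq:fact} three times, we find
$$B\circ m^V_{n+n'}(x,x'+c)\circ N^{\otimes(n+n')}\equiv B\circ\big(m^V_{n+1}(x,c)\circ(N*B)\circ m^V_{n'}(x')\big)\circ N^{\otimes(n+n')}.$$
Since $N*B\equiv\id$, cancellation gives (A3) through order $k$.

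\smallskip
\noindent{\it Step 5: uniqueness.}
Suppose that two triples agree below order $k$, and let $\delta B,\delta m,\delta N$ be their differences at order $k$. Eq.~\eqref{eq:fact} for one point at the origin gives $\delta B(R)+\delta N(\eta)=0$ for $\eta\ll R$. So $\delta N=-\delta B$ is tempered and independent of the scale. After the field redefinition $\id+\delta N$ we may assume $\delta B=\delta N=0$, and then~\eqref{eq:fact} gives $\delta m=0$. The product of these redefinitions over all $k$ is the required $U$.
\end{proof}

In physical terms, $N(\eta)$ accounts for the renormalisation of composite fields. Composing $B(R)$ with a vacuum functional gives their expectation values, and these carry all the dependence on the infrared cutoff. This is the picture proposed in~\cite{Za,GM}.

\begin{exam}\label{ex:first}
Let $V=gW$ with $W\in H$. At first order, $N_1=-B_1$ and
$$B_1(R)-B_1(\eta)=\int(\chi_R-\chi_\eta)(y)\,m_2(y,0)(W,\cdot)\,dy.$$
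The coefficient of $g$ in $m^V_n(x)$ is
$$\int\Big(\chi_R(y)-\sum_i\chi_{\eta_i}(y-x_i)\Big)m_{n+1}(y,x)(W,\cdot)\,dy+\sum_im_n(x)\circ_iB_1(\eta_i)-B_1(R)\circ m_n(x),$$
where $\circ_i$ is composition in the $i$-th input. This is a form of the subtracted integral of~\cite{GM,Ho2}. By Theorems~\ref{thm:ms} and~\ref{thm:fact}, such a first order deformation of a scale invariant algebra is never obstructed.
\end{exam}

\section{The renormalisation group}
\label{sec:rg}
We return to a scale invariant algebra. We first compare two renormalisations, and then apply the comparison to a renormalisation and its rescalings.

\subsection{Changes of scheme}
A {\bf local map} is a formal series $Z(f)=f+\sum_{k\geq2}Z_k(f,\dots,f)/k!$. Here each $Z_k:\cald^k\to\cald$ is a symmetric multilinear differential operator with constant coefficients, of finite order on sources with values in a given finite dimensional subspace of $H$. Such a map also acts on constant functions, which defines $Z(V)$.

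A local map does not enlarge supports, commutes with translations, and is additive on sources with disjoint supports. Hence $(T\circ Z)(e^f;x)=T(e^{Z(f)};x)$ defines a renormalisation whenever $T$ is one.

\begin{prop}\label{pp:sp}
Any two renormalisations are related by $T'=T\circ Z$ for a local map $Z$.
\end{prop}

\begin{proof}
By (T1) and the remark after Lemma~\ref{lem:cluster}, $T$ and $T'$ agree on at most one source. Suppose that they agree on fewer than $k$ sources. Fix $V_1,\dots,V_k\in H$, and let $\delta$ be the $\widehat H$-valued distribution on $(\R^d)^k$ given by $T'-T$ without marked points. By (T2) it has finite order. By (T3) it is supported on the diagonal $y_1=\dots=y_k$, and translating the test function by $v$ multiplies its value by $e^{v\cdot P}$.

Use the barycentre $y$ and linear coordinates $u$ on the subspace $\sum y_a=0$. Then $\delta(F)=\sum_\alpha\delta_\alpha(\partial_u^\alpha F|_{u=0})$ for finitely many distributions $\delta_\alpha$ in $y$. On each finite dimensional quotient $\widehat H/\prod_{l>j}H_l$, the product $e^{-y\cdot P}\delta_\alpha(y)$ is translation invariant and hence constant. Therefore
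\begin{equation}\label{eq:local}
\delta(F)=\sum_\alpha\int\partial_u^\alpha F(y,0)\,e^{y\cdot P}W_\alpha\,dy
\end{equation}
for unique $W_\alpha\in\widehat H$.

We show that $W_\alpha\in H$. Given $j$, choose a test function $h$ with integral one whose moments of orders $1,\dots,j$ vanish. Put $F_\rho=\rho^{-d}h(y/\rho)\,\theta(u/\rho)\,u^\alpha/\alpha!$, where $\theta$ is a test function equal to $1$ near $0$. The component of $\delta(F_\rho)$ in $H_j$ is that of $W_\alpha$. By (T2), $\|\delta(F_\rho)\|_{K\rho}=O(\rho^{-p})$ as $\rho\to0$, with $p$ independent of $j$. So this component is $O(\rho^{j-p})$, and it vanishes for $j>p$.

Thus~\eqref{eq:local} reads $T'(f;\emptyset)-T(f;\emptyset)=T(Z_k(f);\emptyset)$ for an operator $Z_k$ of the required kind. The renormalisation $T\circ(\id+Z_k/k!)$ agrees with $T'$ on at most $k$ sources without marked points, and hence also with marked points. Composing these corrections over all $k$ gives $Z$.
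\end{proof}

Let $m^{T,V}$ denote the algebra of Theorem~\ref{thm:fact} for the renormalisation $T$.

\begin{theorem}\label{thm:scheme}
If $T'=T\circ Z$, then $m^{T',V}$ is isomorphic to $m^{T,Z(V)}$.
\end{theorem}

\begin{proof}
Let $M_n$, $B$, $N$ and $*$ refer to $(T,Z(V))$. The cutoff products of $(T',V)$ are $M_n'=T(e^{Z(f)};x)$, with $f$ as in~\eqref{eq:M}. By locality, $Z(f)$ equals $Z(V)$ wherever $f$ is locally equal to $V$, and it vanishes wherever $f$ vanishes locally. Put
$$A^{\rm in}(\rho,\eta)=T\big(e^{\chi_\rho Z((1-\chi_\eta)V)};0\big),\qquad A^{\rm out}(R,\sigma)=T\big(e^{(1-\chi_\sigma)Z(\chi_RV)};0\big).$$
Apply the gluing formula once around each marked point and once around all of them, and then insert~\eqref{eq:fact}. Through any given order this yields
$$M_n'\equiv B'(R)\circ m_n^{T,Z(V)}(x)\circ\bigotimes_iN'(\eta_i),$$
where $B'(R)=A^{\rm out}(R,\cdot)*B$ and $N'(\eta)=N*A^{\rm in}(\cdot,\eta)$.

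The gluing formula also gives $A^{\rm in}\equiv BN'$ and $A^{\rm out}\equiv B'N$. By cancellation, $B'$ and $N'$ do not depend on the gap systems, so they are well defined to all orders. Taking gap radii that are fixed multiples of $R$ or of $\eta$ shows that they are tempered. The uniqueness in Theorem~\ref{thm:fact} now gives the isomorphism.
\end{proof}

\subsection{The beta function}
From now on $T$ is the minimal subtraction of Theorem~\ref{thm:ms}.

\begin{theorem}\label{thm:rg}
There is a formal vector field $\beta(V)=(d-D)V+X(V)$ on $H$, with $X$ of degree at least two, such that for all $\lambda=e^t>0$ the rescaled algebra
$$\lambda^{-D}\circ m^V_n(\lambda x)\circ(\lambda^D)^{\otimes n}$$
is isomorphic to $m^{V_t}$, where $V_t=\exp(t\beta)(V)$.

The term of degree $k$ of $X$ sends fields of dimensions $\Delta_1,\dots,\Delta_k$ to a field of dimension $\Delta$, where $d-\Delta=\sum_a(d-\Delta_a)$. In particular $\beta$ is tangent to the finite dimensional space of fields of dimension at most $d$. If $\beta(V)=0$, then $m^V$ is isomorphic to all its rescalings.
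\end{theorem}

\begin{proof}
Dilate sources by $(S_\lambda f)(y)=\lambda^{D-d}f(y/\lambda)$, and put
$$T^\lambda(f;x)=\lambda^{-D}\circ T(S_\lambda f;\lambda x)\circ(\lambda^D)^{\otimes n}.$$
This is again a renormalisation. By~\eqref{eq:reg} and scale invariance, $T^\lambda=\ev(\lambda^{z_{[k]}}T_z)$ on $k$ sources, which is a polynomial in $t$. Its derivative at $t=0$ is $\dot T=\ev(z_{[k]}T_z)$.

The derivative $\dot T$ vanishes on at most one source. It satisfies (T2) and the Leibniz rule obtained by differentiating (T3). The same is true of the derivative of $T(e^f;x)$ along any vector field $X(f)=\sum_{k\geq2}X_k(f,\dots,f)/k!$ whose terms are differential operators as above. Subtracting such derivatives degree by degree, exactly as in the proof of Proposition~\ref{pp:sp}, we obtain $X$ with
\begin{equation}\label{eq:cs}
\dot T(e^f;x)=\frac{d}{ds}\Big|_{s=0}T\big(e^{f+sX(f)};x\big).
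\end{equation}

We show by induction that each $X_k$ commutes with $S_\lambda$. Suppose that this holds in lower degrees, and let $\delta$ be the distribution~\eqref{eq:local} from which $X_k$ is read off. It is $\dot T$ minus the contribution of the lower terms of $X$, so its conjugate by the dilation is a polynomial in $\log\lambda$. On the other hand, for homogeneous $V_a$ this conjugation multiplies each homogeneous component of each $W_\alpha$ by a real power of $\lambda$. So only components with exponent zero occur, which is the claim.

On constant sources, the claim says that $X$ commutes with $\lambda^{D-d}$. This is the stated relation between the dimensions. It also gives $\exp(t\beta)=\exp(tX)\circ\lambda^{d-D}$.

Conjugating~\eqref{eq:cs} by the dilation shows that $dT^\lambda/dt$ is the derivative of $T^\lambda$ along $X$. Hence $T^\lambda=T\circ\exp(tX)$.

Finally, $S_\lambda(\chi_R\,\lambda^{d-D}V)=\chi_{\lambda R}V$. So if we conjugate~\eqref{eq:fact} by $\lambda^D$ and rescale the points and the cutoffs, we get a factorisation of the cutoff products of $(T^\lambda,\lambda^{d-D}V)$ whose middle term is the rescaled algebra. By Theorem~\ref{thm:scheme} this algebra is isomorphic to $m^{V_t}$.
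\end{proof}

\begin{exam}
On two sources, $\dot T$ is the residue of $T_z$ at $z_{12}=0$. Let $V$ have dimension $d$, and let $\operatorname{pr}_d$ be the projection onto the fields of that dimension. From~\eqref{eq:unpin} and~\eqref{eq:resolvent} we get, modulo the total derivatives $\sum_\mu P_\mu H$,
$$\beta(V)=\frac12\int_{|u|=1}\operatorname{pr}_d\,m_2(0,u)(V,V)\,du+O(V^3).$$
This is the familiar leading term of conformal perturbation theory.
\end{exam}

\subsection{Further perspectives}
Three questions are left open. The gluing formula uses $k+1$ annuli at order $k$, so our constants in (A3) grow with $k$; we do not know whether they can be chosen uniformly. We have treated dilations but not special conformal transformations, which are needed to decide whether a zero of $\beta$ gives a conformal theory. Finally, we have not studied whether reflection positivity passes from $m$ to $m^V$.

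\end{document}
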